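\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\reduce}{\mathsf{reduce}}
\newcommand{\lift}{\mathsf{lift}}
\newcommand{\folio}{\mathsf{folio}}
\newcommand{\tw}{\mathsf{tw}}

\begin{document}

\title{A Simple Kernel for Counting Vertex Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lokshtanov, Misra, Saurabh and Zehavi defined kernelization for counting problems, and proved that counting all vertex covers of size at most $k$ admits a polynomial kernel. We give a short, elementary proof of this theorem, and also simplify the proof of their other upper bound.

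\smallskip\noindent{\bf Vertex Cover.} After applying the Buss rule, we attach $d$ leaves to every non-isolated vertex and ask for the number of vertex covers of \emph{any} size. The numbers needed to solve the input instance are the digits of the answer in base $2^d$. The kernel has $\OO(k^3\log k)$ vertices and edges, down from $\OO(k^6)$.

\smallskip\noindent{\bf Planar $\F$-Deletion.} We derive the polynomial compression for {\sc \#Planar $\F$-Deletion} without finite integer index or progressive representatives. The compression is deterministic, and the graphs in $\F$ may be disconnected.
\end{abstract}

\section{Introduction}\label{sec:intro}

A preprocessing rule that is safe for finding a solution need not be safe for counting solutions. For example, isolated vertices have no bearing on whether a graph has a vertex cover of size at most $k$, but they do affect how many such covers it has. To study preprocessing for counting, Lokshtanov et al.~\cite{LMSZ} defined a \emph{compression} to be a pair of polynomial-time procedures. The first, $\reduce$, produces one instance whose size is bounded in terms of the parameter. The second, $\lift$, turns the answer to that instance into the answer to the original one. A compression of a problem into itself is a \emph{kernel}.

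The first main theorem of \cite{LMSZ} is a polynomial kernel for {\sc \#$k$-Vertex Cover}, the problem of counting all (not only the minimal) vertex covers of size at most $k$. The purpose of this paper is to show that this theorem follows from two elementary counting identities.

\subsection{Related Work}\label{sec:related}

The only earlier proof of the theorem that we know of is the one in \cite{LMSZ}. It applies the rule of Buss~\cite{Buss} and sets the isolated vertices aside, after which it suffices to learn how many vertex covers of each size a small graph has. It then encodes all these numbers in a single count. We keep this plan and replace the encoding, which is where almost all the work in \cite{LMSZ} lies.

Both ingredients of our encoding are known. The effect of pendant leaves is a special case of Gutman's formula for the independence polynomial of a corona~\cite{Gutman}. Bl\"aser and Hoffmann~\cite{BH} use the same gadget, which they call a comb, in hardness proofs. Reading the coefficients of a polynomial from its value at one large point is a classic device, used in counting reductions by Valiant~\cite{Valiant}. Our observation is that the two together yield a kernel.

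The second upper bound of \cite{LMSZ} is a polynomial compression for {\sc \#$k$-Planar $\F$-Deletion}. It builds on the kernel of Fomin et al.~\cite{FLMS} for the decision problem, from which it imports a near-protrusion decomposition, a lemma on irrelevant components, and finite integer index. It also uses the fact that instances that are exponentially large in the parameter can be solved outright. Jansen and van der Steenhoven~\cite{JS} independently used this last idea for counting minimum solutions.

\subsection{Our Contribution}\label{sec:contribution}

\noindent{\bf Vertex Cover.} Our main contribution is the proof of the following theorem in Section~\ref{sec:vc}. It uses no external result.

\begin{theorem}\label{thm:vc}
{\sc \#$k$-Vertex Cover} has a polynomial kernel. The number of vertices, the number of edges and the parameter of the reduced instance are all $\OO(k^3\log k)$.
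\end{theorem}

For comparison, the construction in \cite{LMSZ} has $\OO(k^6)$ vertices and edges, and parameter $\OO(k^3)$.

\medskip
\noindent{\bf Planar $\F$-Deletion.} Section~\ref{sec:planar}, which is independent of Section~\ref{sec:vc}, proves the second upper bound.

\begin{theorem}\label{thm:planar}
For every finite family $\F$ of graphs that includes a planar graph, {\sc \#$k$-Planar $\F$-Deletion} has a deterministic polynomial compression.
\end{theorem}

Here we retain the outline of \cite{FLMS,LMSZ}. The saving is that one elementary lemma on rooted minors serves both to discard components and to compress the remaining ones. As a result, we do not need the assumption of \cite{LMSZ} that the graphs in $\F$ are connected. Randomness is avoided simply by using the approximation algorithm of Gupta et al.~\cite{GLLMW}. We do not revisit the lower bounds of \cite{LMSZ}.

\section{Overview of Our Proofs}\label{sec:overview}

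\noindent{\bf Proof of Theorem~\ref{thm:vc}.} The Buss rule leaves a graph $H$ with at most $2k^2$ vertices, plus isolated vertices. We need the numbers $y_0,\ldots,y_k$, where $y_i$ counts the vertex covers of $H$ of size $i$. So, we want a small instance whose answer is $\sum_i y_iw_i$, with weights $w_i$ far enough apart to determine each $y_i$.

In \cite{LMSZ}, the weights come from the size constraint. Vertices are replaced by classes of twins, many isolated vertices are added, and $w_i$ counts the ways to spend the leftover budget without completing another class. This calls for a partition of the solution set, a formula for $w_i$ as a sum of products of binomial coefficients, estimates that separate consecutive weights, and a dynamic program that computes them.

We remove the size constraint instead. The reduced graph has only $k^{\OO(1)}$ vertices, so its parameter is allowed to be its number of vertices. Without a budget, choices at different vertices are independent, and $d$ leaves at every vertex give exactly $w_i=2^{di}$. There is then nothing to estimate, and each $y_i$ is a block of $d$ bits of the answer.

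\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:planar}.} We find a small set $Y$ such that every component of $G-Y$ has bounded treewidth, and retains only $\OO(1)$ neighbors when any solution is deleted. What a component contributes to a forbidden minor is then described by a constant-size list of rooted minors. We keep $k^{\OO(1)}$ components for each list, and an exchange argument shows that the vertices of all other components behave like isolated vertices. For each kept component, we record how many deletion sets of each size lead to each list.

\section{Preliminaries}\label{sec:prelims}

\noindent{\bf Notation.} Graphs are finite, simple and undirected. We identify a connected component with its vertex set. We write $N(C)$ for the set of vertices outside $C$ with a neighbor in $C$, and $\tw(G)$ for the treewidth of $G$. A graph \emph{has an $\F$-minor} if some member of $\F$ is a minor of it, and is \emph{$\F$-minor-free} otherwise. In asymptotic bounds, $k$ is read as $\max\{k,2\}$.

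\medskip
\noindent{\bf Compression.} A \emph{parameterized counting problem} is a function $\Sigma^\star\times\mathbb{N}_0\to\mathbb{N}_0$. We use the following notion from \cite{LMSZ}.

\begin{definition}[{\bf Polynomial Compression and Kernel}]
A \emph{polynomial compression} of $P$ into $Q$ consists of two polynomial-time procedures. On input $(x,k)$, $\reduce$ returns $(x',k')$ with $|x'|,k'\le k^{\OO(1)}$. On input $(x,k)$, $(x',k')$ and $Q(x',k')$, $\lift$ returns $P(x,k)$. If $Q=P$, the pair is a \emph{polynomial kernel}.
\end{definition}

As in \cite{LMSZ}, $Q$ must be \emph{well-behaved}: an upper bound on its values over all instances of size at most $\ell$ must be computable in time $\ell^{\OO(1)}$. For a problem that counts vertex sets, $2^\ell$ is such a bound.

\medskip
\noindent{\bf Problem Definitions.} In both of our problems, the input is an $n$-vertex graph $G$ and a parameter $k$, and the output is the number of \emph{solutions}. A solution is a set $S\subseteq V(G)$ with $|S|\le k$ such that $G-S$ is edgeless (for {\sc \#$k$-Vertex Cover}) or $\F$-minor-free (for {\sc \#$k$-Planar $\F$-Deletion}). Replacing $k$ by $\min\{k,n\}$, we assume that $k\le n$.

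\section{Polynomial Kernel for \#Vertex Cover}\label{sec:vc}

In this section we prove Theorem~\ref{thm:vc}.

\subsection{Reduction Procedure}

Let $L$ be the set of vertices of $G$ of degree more than $k$, let $I$ be the set of isolated vertices of $G-L$, and let $H=G-(L\cup I)$. Let $h=|V(H)|$, and let $y_i$ be the number of vertex covers of $H$ of size exactly $i$.

Every solution contains $L$, because a vertex cover that omits a vertex contains all of its neighbors. Hence, a solution consists of $L$, a vertex cover of $H$ and an arbitrary subset of $I$, of total size at most $k$. The number of solutions is therefore
\begin{equation}\label{eq:answer}
\sum_{\substack{i,j\ge 0\\ i+j\le k-|L|}} y_i\binom{|I|}{j}.
\end{equation}

\begin{definition}[{\bf Procedure $\reduce$}]
If $|E(H)|>k^2$, output $(K_2,0)$. Otherwise, let $d$ be the least integer with $2^d>(h+1)^k$. Obtain $H^\star$ from $H$ by attaching $d$ new leaves to every vertex, and output $(H^\star,|V(H^\star)|)$.
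\end{definition}

In the second case, $h\le 2k^2$ because $H$ has no isolated vertices. So, $d=\OO(k\log k)$, and $H^\star$ has $(d+1)h$ vertices and at most $k^2+dh$ edges. Both numbers are $\OO(k^3\log k)$.

\begin{lemma}\label{lem:leaves}
The instance $(H^\star,|V(H^\star)|)$ has exactly $s=\sum_{i\ge0}y_i2^{di}$ solutions.
\end{lemma}

\begin{proof}
Every vertex cover of $H^\star$ is a solution, and it meets $V(H)$ in a vertex cover $X$ of $H$. Given $X$, the leaves attached to vertices outside $X$ must be taken, and the $d|X|$ leaves attached to vertices in $X$ can be chosen freely. So, $X$ has exactly $2^{d|X|}$ extensions.
\end{proof}

\subsection{Procedure $\lift$ and Proof of Theorem~\ref{thm:vc}}

\begin{definition}[{\bf Procedure $\lift$}]
If $|E(H)|>k^2$, return $0$. Otherwise, given the answer $s$ to the reduced instance, return the value of~\eqref{eq:answer} with $\lfloor s/2^{di}\rfloor \bmod 2^d$ in place of $y_i$.
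\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
All integers involved have polynomially many bits, so both procedures run in polynomial time. The output of $\reduce$ was bounded above. It remains to show that $\lift$ is correct.

The maximum degree of $H$ is at most $k$. So, if $|E(H)|>k^2$, then no $k$ vertices cover $E(H)$, and the answer is $0$. Otherwise, $y_i\le\binom{h}{i}\le(h+1)^k<2^d$ for every $i\le k$, while the terms with $i>k$ in Lemma~\ref{lem:leaves} are multiples of $2^{d(k+1)}$. Thus, $y_0,\ldots,y_k$ are the $k+1$ lowest digits of $s$ in base $2^d$. These are the values that $\lift$ substitutes into~\eqref{eq:answer}.
\end{proof}

\section{Polynomial Compression for \#Planar $\F$-Deletion}\label{sec:planar}

In this section we prove Theorem~\ref{thm:planar}. Let $r$ be the largest number of vertices of a graph in $\F$. Hidden constants may depend on $\F$.

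\subsection{Preliminaries}

Besides textbook facts on disjoint paths and tree decompositions, we use three general results, none of which concerns kernelization.

\begin{proposition}[\cite{RS5}]\label{prop:grid}
If $\F$ includes a planar graph, then there is a constant $\eta$ such that all $\F$-minor-free graphs have treewidth at most $\eta$.
\end{proposition}

\begin{proposition}[\cite{GLLMW}]\label{prop:approx}
For every fixed $\eta$, finding a smallest set $X\subseteq V(G)$ with $\tw(G-X)\le\eta$ has a deterministic polynomial-time constant-factor approximation algorithm.
\end{proposition}

\begin{proposition}[\cite{ALS,Bodlaender,CMR}]\label{prop:mso}
Fix an integer $w$ and a monadic second-order (MSO) formula $\varphi(A,v_1,\ldots,v_b)$. Given a graph of treewidth at most $w$ and vertices $v_1,\ldots,v_b$, one can compute in polynomial time a tree decomposition of width at most $w$ and, for every $i$, the number of vertex sets $A$ of size $i$ that satisfy $\varphi$.
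\end{proposition}

Fix $\eta$ as in Proposition~\ref{prop:grid}, and let $c=3\eta+4$. We use a version of the folios of Robertson and Seymour~\cite{RS13}. For $B\subseteq V(H)$, a \emph{$B$-minor} of $H$ is obtained by deleting edges, deleting vertices outside $B$, and contracting edges with at most one endpoint in $B$. The vertices of $B$ keep their names. A \emph{$B$-type} is a set of graphs, each consisting of $B$ and at most $r$ further vertices, taken up to renaming the further vertices. In a union of graphs, these further vertices are always new. Let $\folio_B(H)$ be the $B$-type formed by all $B$-minors of $H$ with at most $r$ vertices outside $B$. When $|B|\le c$, there are $\OO(1)$ $B$-types, each of size $\OO(1)$.

\begin{lemma}\label{lem:folio}
Let $H$ and $J$ be graphs with $V(H)\cap V(J)=B$. Then $H\cup J$ has an $\F$-minor if and only if $H'\cup J$ has one for some $H'\in\folio_B(H)$.
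\end{lemma}

\begin{proof}
Each $H'\cup J$ is a minor of $H\cup J$. Conversely, fix the branch sets of some $F\in\F$ in $H\cup J$. Delete the vertices of $H-B$ that lie in no branch set. Then, while possible, contract an edge of $H$ that lies within a branch set and has at most one endpoint in $B$. The union with $J$ still has $F$ as a minor. A remaining vertex of $H-B$ has no neighbor in its own branch set, so it is an entire branch set. Hence, at most $r$ such vertices remain.
\end{proof}

\subsection{Bounding the Number of Components}

The following decomposition is due to Fomin et al.~\cite{FLMS}. We include a proof.

\begin{lemma}\label{lem:Y}
In polynomial time, we can either conclude that there is no solution, or find $Y\subseteq V(G)$ such that $|Y|=\OO(k^3)$, $\tw(G-Y)\le\eta$, and $|N(C)\setminus S|<c$ for every component $C$ of $G-Y$ and every solution $S$.
\end{lemma}

\begin{proof}
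By Propositions~\ref{prop:grid} and~\ref{prop:approx}, we either conclude that there is no solution, or find $X$ with $|X|=\OO(k)$ and $\tw(G-X)\le\eta$. Call distinct $u,v\in X$ \emph{linked} if $G-X$ has $k+\eta+2$ vertex-disjoint paths from $N(u)$ to $N(v)$. For each pair that is not linked, use Menger's theorem to find at most $k+\eta+1$ vertices of $G-X$ that meet all paths from $N(u)$ to $N(v)$ in $G-X$. Let $Z_0$ be the union of these sets, so $|Z_0|=\OO(k^3)$.

Take a rooted tree decomposition of $G-X$ of width at most $\eta$. For each vertex of $Z_0$, select a node whose bag contains it, and close the selection under lowest common ancestors. This at most doubles the number of selected nodes, and each subtree left by their removal is adjacent to at most two of them~\cite[Lemmas 9.26--9.28]{FLSZ}. Let $Z$ be the union of the selected bags, and let $Y=X\cup Z$.

Let $C$ be a component of $G-Y$. The bags that meet $C$ lie in one of these subtrees, so $|N(C)\cap Z|\le2(\eta+1)$. As $C$ is connected and avoids $Z_0$, the vertices of $N(C)\cap X$ are pairwise linked. Now let $S$ be a solution, and take a tree decomposition of $G-S$ of width at most $\eta$. Two linked vertices outside $S$ are joined by $\eta+2$ internally disjoint paths in $G-S$. So, they share a bag, since otherwise the intersection of two adjacent bags would separate them. By the Helly property of subtrees, $(N(C)\cap X)\setminus S$ lies in a single bag. Thus, $|N(C)\setminus S|\le3(\eta+1)<c$.
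\end{proof}

For $B\subseteq Y$ with $|B|\le c$ and $D\subseteq V(G)\setminus Y$, write $\tau(B,D)=\folio_B(G[B\cup D])$. Having a given $B$-minor is expressible in MSO: one asks for branch sets, with each $b\in B$ in the branch set of $b$. Hence, for each $B$-type $\tau$, so is the condition that $A\subseteq D$ and $\tau(B,D\setminus A)=\tau$. Since $\tw(G[B\cup D])\le\eta+c$, Proposition~\ref{prop:mso} counts these sets $A$ by size in polynomial time. In particular, it computes $\tau(B,D)$.

\begin{definition}[{\bf Marking}]
Let $q=k+r(|Y|+1)+1$. For every $B\subseteq Y$ with $|B|\le c$ and every $B$-type $\tau$, consider the components $C$ of $G-Y$ with $B\subseteq N(C)$ and $\tau(B,C)=\tau$. Mark $q$ of them, or all of them if there are fewer. Let $\M$ be the set of marked components, and let $I$ be the union of the unmarked ones.
\end{definition}

Note that $|\M|\le k^{\OO(1)}$. Neither condition in the next lemma depends on $S\cap I$, so $I$ plays the same role as in Section~\ref{sec:vc}.

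\begin{lemma}\label{lem:mark}
A set $S\subseteq V(G)$ of size at most $k$ is a solution if and only if {\em (i)} $|N(C)\setminus S|<c$ for every $C\in\M$, and {\em (ii)} $G-(I\cup S)$ is $\F$-minor-free.
\end{lemma}

\begin{proof}
A solution satisfies (i) by Lemma~\ref{lem:Y}, and clearly satisfies (ii). Conversely, assume (i) and (ii). Then the bound in (i) also holds for every unmarked $C$: if $B\subseteq N(C)\setminus S$ had size $c$, then the components marked for $(B,\tau(B,C))$ would violate (i).

Suppose that some subgraph $W$ of $G-S$ has an $\F$-minor. Choose $W$ to meet as few unmarked components as possible and, subject to that, to be minimal. Then, for some $F\in\F$, it consists of a tree for each vertex of $F$ and a connecting edge for each edge of $F$. Moreover, each leaf of a non-trivial tree is incident to a connecting edge. So, $W$ has at most $r$ components and maximum degree at most $r$. It follows that $W-Y$ has at most $r(|Y|+1)$ components, and hence $W$ meets at most that many components of $G-Y$.

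By (ii), $W$ meets an unmarked component $C$. Let $B=N(C)\setminus S$. One of the $q$ components marked for $(B,\tau(B,C))$, say $C'$, avoids both $S$ and $W$. Let $J=G[(V(W)\setminus C)\cup B]$. The graph $G[B\cup C]\cup J$ contains $W$, and $\tau(B,C')=\tau(B,C)$. So, by Lemma~\ref{lem:folio}, $G[B\cup C']\cup J$ has an $\F$-minor. This subgraph of $G-S$ meets fewer unmarked components than $W$, a contradiction.
\end{proof}

\subsection{The Two Procedures and Proof of Theorem~\ref{thm:planar}}

For $C\in\M$, $B\subseteq N(C)$ with $|B|<c$, and a $B$-type $\tau$, define
\[
p_{C,B,\tau}(x)=\sum_{\substack{A\subseteq C,\ |A|\le k\\ \tau(B,C\setminus A)=\tau}}x^{|A|},
\qquad\text{and let}\qquad
p_I(x)=\sum_{j=0}^k\binom{|I|}{j}x^j .
\]
These polynomials are computable in polynomial time, and their coefficients are at most $(n+1)^k$.

A \emph{signature} consists of a set $U\subseteq Y$ such that $B_C=N(C)\setminus U$ has size less than $c$ for every $C\in\M$, together with a $B_C$-type $\tau_C$ for every $C\in\M$. It is \emph{good} if $G[Y\setminus U]\cup\bigcup_{C\in\M}H_C$ is $\F$-minor-free for every choice of graphs $H_C\in\tau_C$.

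\begin{lemma}\label{lem:formula}
The number of solutions is the sum of the coefficients of $x^0,\ldots,x^k$ in
\begin{equation}\label{eq:formula}
p_I(x)\sum_{\text{\rm good }(U,(\tau_C))}x^{|U|}\prod_{C\in\M}p_{C,B_C,\tau_C}(x).
\end{equation}
\end{lemma}

\begin{proof}
A set $S$ that satisfies condition (i) of Lemma~\ref{lem:mark} has a signature, given by $U=S\cap Y$ and $\tau_C=\tau(B_C,C\setminus S)$. By Lemma~\ref{lem:folio}, applied to each $C\in\M$ in turn, $S$ satisfies (ii) exactly when this signature is good. For a fixed signature, the sets $S\cap I$ and $S\cap C$, $C\in\M$, are chosen independently, which gives the product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The \emph{sketch} of $(G,k)$ lists $k$, the graph $G[Y]$, the sets $N(C)$ for $C\in\M$, and the coefficients of all the polynomials above in binary. Its length is $k^{\OO(1)}\log(n+2)$. Let $Q$ be the problem that maps a string of this format, with parameter $k$, to the sum in Lemma~\ref{lem:formula}, and every other instance to $0$. For a string of length at most $\ell$, substituting $x=1$ in~\eqref{eq:formula} bounds this sum by
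\[
2^{|Y|}\,p_I(1)\prod_{C\in\M}\sum_{B,\tau}p_{C,B,\tau}(1)\le(2^{\ell})^{\ell+2}.
\]
So, $Q$ is well-behaved.

If Lemma~\ref{lem:Y} reports that there is no solution, then $\reduce$ outputs a fixed instance and $\lift$ returns $0$. Otherwise, let $m=|Y|+|\M|\le k^{\OO(1)}$. There are $2^{\OO(m)}$ signatures, and whether one is good can be decided by brute force on $2^{\OO(m)}$ graphs with $\OO(m)$ vertices each. Hence, \eqref{eq:formula} can be computed in time $2^{\OO(m)}n^{\OO(1)}$.

If $m\le\log_2(n+2)$, then this time is polynomial, so $\reduce$ outputs a fixed instance and $\lift$ computes the answer itself. If $m>\log_2(n+2)$, then the sketch has length $k^{\OO(1)}$. In this case, $\reduce$ outputs the sketch and $\lift$ returns the number it is given, which is correct by Lemma~\ref{lem:formula}.
\end{proof}

\end{document}
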